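# The curvature exponent of sub-Finsler Heisenberg groups: rigidity in every dimension, counterexamples, and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza, Magnabosco, Rossi and Tashiro proved that the first sub-Finsler Heisenberg group has curvature exponent 5 only for Euclidean norms, and expected the same rigidity in $\mathbb H^n$ at the value $2n+3$. We show that this is false for every $n\ge2$, and we prove a version that holds for all $n$ and all norms: a norm is Euclidean if and only if it has exponent $2n+3$ for every symplectic form. For $n=1$ we strengthen their theorem to a stability inequality with optimal power.

## 1. Introduction

### Setting

Let $\omega(x,y)=\langle Jx,y\rangle$ be a nonzero skew form on $\mathbb R^k$. Let $G_\omega=\mathbb R^k\times\mathbb R$, with the product
$$(x,z)(x',z')=(x+x',z+z'+\tfrac12\omega(x,x')).$$
If $k=2n$ and $\omega$ is symplectic, this is the Heisenberg group $\mathbb H^n$. A control $v\in L^2([0,1];\mathbb R^k)$ defines the curve
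$$x_v(t)=\int_0^tv,\qquad z_v(t)=\frac12\int_0^t\omega(x_v,v).$$
Given a norm on $\mathbb R^k$, minimizing $\int\|v\|$ defines a left-invariant distance $d$. Geodesics are always minimizing, of constant speed, and defined on $[0,1]$.

Let $\mathcal L$ be Lebesgue measure and $e_t$ evaluation at time $t$. Ohta's measure contraction property $\mathsf{MCP}(0,N)$ [9] says that for every Borel set $B$ with $0<\mathcal L(B)<\infty$ there is a measure $\eta$ on geodesics starting at $0$ such that
$$(e_1)_\#\eta=\mathcal L|_B,\qquad (e_t)_\#\eta\le t^{-N}\mathcal L\quad(0<t\le1).\tag{1}$$
The *curvature exponent* $N(\|\cdot\|,\omega)$ is the infimum of such $N$, or $+\infty$ if there is none.

Varying the symplectic form amounts to varying the linear position of the norm in a fixed $\mathbb H^n$. For $n=1$ all the forms are proportional, so the exponent does not depend on $\omega$. We call a norm *Euclidean* if it comes from a scalar product.

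### Previous results

Euclidean norms have exponent $2n+3$. This is due to Juillet [6] for the standard norm and to Rizzi [10] in general.

For $n=1$, Borza and Tashiro [4] treated the $\ell^p$ norms. Borza, Magnabosco, Rossi and Tashiro [2] showed that a finite exponent forces the norm to be $C^1$ and strongly convex. They then proved the following.

**Theorem ([1, Theorem 1.1]).** *For $n=1$ every norm has exponent at least $5$, with equality if and only if it is Euclidean.*

In the last remark of [1, Section 3] they expect this to extend to $\mathbb H^n$, with rigidity at $2n+3$, and name the lack of explicit geodesics as the obstacle. Later work proves interpolation inequalities for smooth sub-Finsler structures [7] and the failure of the curvature-dimension condition in all non-abelian sub-Finsler Carnot groups [8]. I know of no earlier result on the equality case for $n\ge2$, and of no stability inequality for $n=1$.

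### New results

Put $L=\frac12\|\cdot\|^2$ and $H=\frac12\|\cdot\|_*^2$. The norm is *strongly convex* if $L-c|\cdot|^2$ is convex for some $c>0$, or equivalently if $\nabla H$ is Lipschitz. In that case set
$$u=\nabla H,\qquad w=Ju,\qquad A=D^2H,\qquad \rho_\omega=\det A\cdot\langle Aw,w\rangle .$$
The last two are defined almost everywhere. The flow $\varphi_t$ of the Lipschitz field $w$ preserves $H$ and Lebesgue measure, and commutes with dilations. We call $\rho_\omega$ a *first integral* if it agrees a.e. with a function that is constant on each orbit.

**Theorem A (rigidity in every dimension).** *Let $n\ge1$ and let $\|\cdot\|$ be any norm on $\mathbb R^{2n}$. Let $\omega$ range over the symplectic forms.*

*(a) We have $\sup_\omega N(\|\cdot\|,\omega)\ge2n+3$, with equality if and only if the norm is Euclidean.*

*(b) If the norm is strongly convex, then $N(\|\cdot\|,\omega)\ge2n+3$ for every $\omega$, and equality forces $\rho_\omega$ to be a first integral. If the norm is also not Euclidean, the inequality is strict for all $\omega$ outside a proper real algebraic subset.*

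For $n=1$, part (a) is exactly the theorem of [1]. For $n\ge2$ the supremum cannot be dropped.

**Theorem B (rigidity fails for a fixed form).** *Let $n\ge2$ and $\mathbb R^{2n}=\mathbb C^n$, with $J=i$.*

*(a) Suppose that*
$$\|p\|_*^2=\max_{a\in\mathcal A}\sum_ja_j|p_j|^2$$
*for a compact convex set $\mathcal A\subset[0,\infty)^n$. Then the exponent is $2n+3$. In particular this holds for $\|x\|=(\sum_j|x_j|^r)^{1/r}$, for every $1\le r\le2$.*

*(b) Suppose that $H$ is smooth away from $0$ and sufficiently $C^4$-close, on the unit sphere, to a given positive definite quadratic form. Then the exponent is $2n+3$ if and only if $\rho_\omega$ is a first integral.*

For $r=1$ the norm is neither $C^1$ nor strictly convex. So the regularity theorem of [2] also fails for $n\ge2$.

**Theorem C (sharp stability).** *Let $d_{BM}\ge1$ be the Banach–Mazur distance of a norm on $\mathbb R^2$ from the Euclidean plane. There is an absolute constant $c>0$ such that every norm on $\mathbb R^2$ satisfies*
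$$N\ge5+c\,(d_{BM}-1)^2 .$$
*The power $2$ cannot be lowered, even among smooth strongly convex norms.*

Two questions are left open for $n\ge2$: the lower bound $2n+3$ for a fixed form and a completely arbitrary norm, and a stability inequality.

Besides textbook results, the proofs use Rizzi's theorem and two planar facts from [2], stated in Section 4.

## 2. Limits and quotients

Part (a) below is the standard stability of $\mathsf{MCP}$ [9]. For part (b), the idea of passing through a lattice quotient appears in [3, 5], and [8] proves an analogue for the curvature-dimension condition. We include a proof because our spaces may branch.

**Lemma 1.** *(a) $\mathsf{MCP}(0,N)$ is preserved under limits of the norm, of $N$ and of $\omega$, provided the limit form is nonzero. In particular, a finite curvature exponent is attained.*

*(b) Let $\omega=e\wedge f$, where $e,f$ is an orthonormal basis of a plane $E$. If $G_\omega$ satisfies $\mathsf{MCP}(0,N)$, then so does $\mathbb H^1=E\times\mathbb R$, with the norm dual to $\|\cdot\|_*|_E$.*

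*Proof.* (a) Run the same control of bounded length in $G_{\omega_j}$ and in $G_\omega$. The endpoints differ by $o(1)$ in the coordinate $z$, and a loop of length $o(1)$ corrects this. Hence $d_j\to d$ locally uniformly. For fixed $B$, the measures $\eta_j$ in (1) are tight by Arzelà–Ascoli. Any weak limit is concentrated on $d$-geodesics and satisfies (1).

(b) Here $G_\omega=\mathbb H^1\times E^\perp$ as a group. Let $\pi$ be the projection to $\mathbb H^1$ and $d'$ the distance there. The norm on $E$ is the quotient norm. So $\pi$ is 1-Lipschitz and, by lifting controls, $d'(0,g')=\min_{\pi g=g'}d(0,g)$.

Let $\Gamma=\varepsilon\mathbb Z^{k-2}\subset E^\perp$, ordered lexicographically. Let $F$ be the set of $g$ such that $d(0,\ell g)\ge d(0,g)$ for all $\ell\in\Gamma$, with strict inequality when $\ell<0$. This Borel set meets every $\Gamma$-orbit exactly once. Hence it meets each fibre of $\pi$ in measure $\varepsilon^{k-2}$. Also $d(0,g)\le d'(0,\pi g)+C\varepsilon$ on $F$.

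If $h$ lies on a geodesic from $0$ to $g$, the triangle inequality gives
$$d(0,\ell h)-d(0,h)\ge d(0,\ell g)-d(0,g).$$
So every geodesic from $0$ to a point of $F$ stays in $F$.

Given $B\subset\mathbb H^1$, take $\eta$ as in (1) for $F\cap\pi^{-1}(B)$. Then $\varepsilon^{2-k}\pi_\#\eta$ satisfies (1) in $\mathbb H^1$. It is concentrated on curves $\gamma$ from $0$ with Lipschitz constant at most $d'(0,\gamma(1))+C\varepsilon$. A weak limit as $\varepsilon\to0$ is concentrated on geodesics and satisfies (1). ∎

## 3. Equality forces a first integral

**Proposition 2.** *Let the norm on $\mathbb R^k$ be strongly convex and let $\omega\ne0$. Then $N(\|\cdot\|,\omega)\ge k+3$. If equality holds, $\rho_\omega$ is a first integral.*

We first study the determinant that will be the Jacobian of the exponential map. Let $A(s)$, $s\in[0,1]$, be any bounded measurable family of positive semidefinite symmetric matrices. Let $w\in\mathbb R^k$ and $\lambda\in\mathbb R$. Solve $\dot\Phi=\lambda JA\Phi$ with $\Phi(0)=I$. For $(\xi,\theta)\in\mathbb R^k\times\mathbb R$ define $y$ by
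$$y(0)=0,\qquad\dot y(s)=A(s)\Phi(s)(\xi+\theta sw).$$
Let $D(A,w,\lambda)$ be the determinant of the linear map
$$(\xi,\theta)\mapsto\Big(y(1),\,-\int_0^1\langle\Phi w,y\rangle\,ds\Big).$$

The function $D$ is analytic in $\lambda$. When $\|A\|_\infty$, $|w|$ and $|\lambda|$ are bounded, Gronwall's lemma shows that $D$ and its first two $\lambda$-derivatives are bounded and Lipschitz in $(A,w)\in L^1\times\mathbb R^k$.

**Lemma 3.** *Let $A_0\ge0$ be a constant matrix.*

*(i) For bounded data, $|D(A,w,\lambda)-D(A,w,0)|\le C|\lambda|\,(|\lambda|+\|A-A_0\|_{L^1})$.*

*(ii) $12D(A_0,w,0)=\det A_0\cdot\langle A_0w,w\rangle$.*

*(iii) If $A\ge cI$ with $c>0$, and $w\neq0$, then*
$$\log\big(12D(A,w,0)\big)\ge\int_0^1\log\det A\,ds+\int_0^112(s-\tfrac12)^2\log\langle Aw,w\rangle\,ds .$$

*Proof.* (i) It suffices to show that $D(A_0,w,\lambda)$ is even in $\lambda$. By continuity assume $A_0>0$. Replacing $J$ by $A_0^{1/2}JA_0^{1/2}$ and $w$ by $A_0^{1/2}w$ reduces us to $A_0=I$.

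Put $J$ in orthogonal normal form. In each invariant plane, reflect across a line containing the component of $w$. This gives an orthogonal map $R$ with $Rw=w$ and $RJR^{-1}=-J$. Conjugation by $R$ exchanges $\lambda$ and $-\lambda$.

(ii) For $\lambda=0$ we have $-\int\langle w,y\rangle=\int s\langle w,\dot y\rangle-\langle w,y(1)\rangle$. So $D(A,w,0)$ is the determinant of the quadratic form
$$\Gamma(\xi,\theta)=\int_0^1\langle A(s)(\xi+\theta sw),\xi+\theta sw\rangle\,ds .$$
For constant $A$ this gives (ii).

(iii) By rotation and scaling assume that $w$ is the first basis vector, and write $\xi=(\xi_1,\xi')$. Let $A'$ be the Schur complement of $A_{11}$ in $A$. Then $\det A=A_{11}\det A'$ and $\langle A\xi,\xi\rangle\ge\langle A'\xi',\xi'\rangle$.

The restriction of $\Gamma$ to $\{\xi'=0\}$ has determinant
$$P=\tfrac12\iint(s-s')^2A_{11}(s)A_{11}(s')\,ds\,ds'.$$
The Schur complement of this block is the form $\min_{\xi_1,\theta}\Gamma$, which dominates $\int A'$. Hence $\det\Gamma\ge P\det\int A'$. Jensen's inequality for the probability density $6(s-s')^2$ gives
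$$\log(12P)\ge\int_0^1\big(1+12(s-\tfrac12)^2\big)\log A_{11}\,ds .$$
Adding $\log\det\int A'\ge\int\log\det A'$ proves (iii). ∎

*Proof of Proposition 2.* Assume $\mathsf{MCP}(0,N)$ with $N\le k+3$.

**Step 1: a Jacobian inequality.** For $(p,\lambda)\in\mathbb R^{k+1}$ let $\operatorname{Exp}(p,\lambda)$ be the endpoint of the control $v(s)=u(\varphi_{\lambda s}p)$. Writing $x=x_v$, this control is characterized by
$$p+\lambda Jx(s)\in\partial L(v(s)).\tag{2}$$
The map $\operatorname{Exp}$ is locally Lipschitz, and the point of the curve at time $\tau$ is $\operatorname{Exp}(\tau p,\tau\lambda)$.

The derivative of $z_v(1)$ in the direction $\dot y$, where $y(0)=0$, is
$$\int_0^1\omega\big(x(s)-\tfrac12x(1),\dot y\big)\,ds=\tfrac12\omega(x(1),y(1))-\int_0^1\langle Jv,y\rangle\,ds.\tag{3}$$
There is $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$, the functional
$$\tilde v\mapsto\int_0^1L(\tilde v)-\lambda z_{\tilde v}(1)-\big\langle p+\tfrac\lambda2Jx(1),x_{\tilde v}(1)\big\rangle$$
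is strictly convex on $L^2$. By (2) and (3), $v$ is its minimizer. So $v$ gives the unique geodesic to its endpoint.

Let $\mathcal J$ be the Jacobian determinant of $\operatorname{Exp}$. Two covectors with $|\lambda|<\lambda_0$ and the same image have the same control. By (2), $\operatorname{Exp}$ is then constant on the segment between them. Hence $\operatorname{Exp}$ is injective on the set of differentiability points with $|\lambda|<\lambda_0$ and $\mathcal J\neq0$.

Apply (1) and the area formula to the images of compact subsets of this set. For each $\tau\in(0,1]$ we get $\tau^{k+1}|\mathcal J(\tau p,\tau\lambda)|\ge\tau^N|\mathcal J(p,\lambda)|$ a.e. Replacing $p$ by $\tau p$ changes the endpoint $(x,z)$ to $(\tau x,\tau^2z)$, so $\mathcal J(\tau p,\lambda)=\tau^2\mathcal J(p,\lambda)$. Therefore
$$|\mathcal J(p,\lambda)|\le\tau^{k+3-N}|\mathcal J(p,\tau\lambda)|\quad\text{for a.e. }(p,\lambda)\text{ with }|\lambda|<\lambda_0.\tag{4}$$

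**Step 2: restriction to an orbit.** By Fubini, for a.e. $p$ the map $u$ is differentiable at $\varphi_tp$ for a.e. $t$. Fix such a $p$ and write
$$A_t=A(\varphi_tp),\qquad w_t=w(\varphi_tp),$$
$$\sigma(t)=\det A_t,\qquad\kappa(t)=\langle A_tw_t,w_t\rangle,\qquad\rho(t)=\sigma(t)\kappa(t).$$
By dominated convergence and Gronwall's lemma, the flow is differentiable at each point of this orbit, and its differential solves the linearized equation. In particular $\dot w_t=JA_tw_t$.

Differentiate $\operatorname{Exp}$ using (3). The term $\frac12\omega(x(1),y(1))$ is removed by a row operation. For $\lambda\ne0$ we obtain
$$\mathcal J(\varphi_tp,\lambda)=D\big(s\mapsto A_{t+\lambda s},\,w_t,\,\lambda\big)=:D_t(\lambda).$$
For $0<|\lambda|<\lambda_0$ this is bounded and continuous in $(t,\lambda)$. By Lemma 3, $12D_t(\lambda)\to\rho(t)$ as $\lambda\to0$ at every Lebesgue point of $t\mapsto A_t$.

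By Fubini and continuity, for a.e. $p$ inequality (4) holds at $(\varphi_tp,\lambda)$ for all $t$, all $0<|\lambda|<\lambda_0$ and all rational $\tau\in(0,1]$.

If $N<k+3$, letting $\tau\to0$ gives $D_t(\lambda)=0$, and hence $\rho_\omega=0$ a.e. But the Lipschitz map $u$ sends $\{w\ne0\}$ onto $\mathbb R^k\setminus\ker J$. By the area formula, $\det A>0$ on a subset of $\{w\neq0\}$ of positive measure, and $\rho_\omega>0$ there. Thus $N=k+3$, and letting $\tau\to0$ gives
$$12|D_t(\lambda)|\le\rho(t)\quad\text{for a.e. }t\text{ and all }0<|\lambda|<\lambda_0.\tag{5}$$

**Step 3: $\rho$ is constant.** Let $U$ be the open set of $t$ such that $D_t(\lambda)\ne0$ for some $0<|\lambda|<\lambda_0$. If $U$ is empty, then $\rho=0$ a.e. and we are done.

On $U$, (5) bounds $\rho$ locally from below. Since $A_t$ and $w_t$ are bounded, locally on $U$ we have $A_t\ge cI$ and $|w_t|\ge c$ for some $c>0$. Set
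$$\epsilon_\lambda(t)=|\lambda|\Big(|\lambda|+\int_0^1|A_{t+\lambda s}-A_t|\,ds\Big).$$
Then $\epsilon_\lambda=o(\lambda)$ in $L^1_{\rm loc}$. We have
$$w_{t+\lambda s}=w_t+\lambda sJA_tw_t+O(\epsilon_\lambda(t)),\qquad\langle A_tw_t,JA_tw_t\rangle=0.$$
It follows that
$$\int_0^1\big|\kappa(t+\lambda s)-\langle A_{t+\lambda s}w_t,w_t\rangle\big|\,ds\le C\epsilon_\lambda(t).$$
Combine this with (5) and Lemma 3, taking $A_0=A_t$. For a.e. $t$ in a compact subset of $U$, and for small $\lambda$,
$$\log\rho(t)\ge\int_0^1\log\sigma(t+\lambda s)\,ds+\int_0^112(s-\tfrac12)^2\log\kappa(t+\lambda s)\,ds-C\epsilon_\lambda(t).$$
Both weights are probability densities with mean $\frac12$. Integrating against $0\le\psi\in C_c^\infty(U)$ therefore gives
$$\frac\lambda2\int\psi'\log\rho\,dt\ge-o(|\lambda|).$$
Since $\lambda$ can have either sign, the integral vanishes. So $\rho$ is a.e. equal to a positive constant on each component of $U$.

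On such a component, the bounds $A_t\ge cI$ and $|w_t|\ge c$ are now uniform. Suppose it had a finite endpoint $t_0$. Lemma 3 would give $D_{t_0}(\lambda)>0$ for small $\lambda$ pointing into the component. Then $t_0\in U$, a contradiction. Thus $U=\mathbb R$.

So $\rho_\omega$ is essentially constant on the orbit of a.e. point. By Fubini, it is a first integral. ∎

## 4. The plane, and the proof of Theorem C

Let $k=2$ and $[p,q]=\det(p,q)$. For a strongly convex norm, let $Q(t)$ parametrize the dual unit circle with $[Q,Q']=1$. Then $Q(t+T)=-Q(t)$, where $T$ is the area of the dual unit ball. Moreover $Q'=J\nabla H(Q)$ is Lipschitz, and $Q''=-\kappa Q$ with $\kappa\ge0$. In the basis $(Q,Q')$, the quadratic form $D^2H(Q)$ is $\operatorname{diag}(1,\kappa)$.

In this notation the reduced Jacobian of [1, 2] is
$$\mathcal R(a,b)=2-[Q(b),Q'(a)]-[Q(a),Q'(b)]-(b-a)[Q'(a),Q'(b)].$$
We use the following two facts, both recalled in [1].

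- **[2, Theorem 1.1].** If $\mathsf{MCP}(0,N)$ holds for some $N$, the norm is $C^1$ and strongly convex.
- **[2, Proposition 3.20].** For such a norm, $\mathsf{MCP}(0,N)$ holds if and only if $|\mathcal R(a,a+tr)|\ge t^{N-1}|\mathcal R(a,a+r)|$ for all $a$, all $0<|r|<2T$ and all $t\in[0,1]$.

Put $S(s,t)=[Q(s),Q(t)]$. Differentiation gives $\partial_b\mathcal R=\kappa(b)W(a,b)$, where
$$W(a,b)=S(a,b)+(b-a)[Q'(a),Q(b)].$$
Since $\partial_aW=-(b-a)\kappa(a)S(a,b)$, we get
$$W(a,b)=\int_a^b(b-s)S(s,b)\kappa(s)\,ds,\qquad
\mathcal R(a,b)=\iint_{a<s<t<b}(t-s)S(s,t)\kappa(s)\kappa(t)\,ds\,dt.\tag{6}$$
For $0<b-a\le T$ these quantities are nonnegative. So, at every point $b$ where $Q'$ is differentiable, $\mathsf{MCP}(0,N)$ implies
$$(b-a)\,\kappa(b)\,W(a,b)\le(N-1)\,\mathcal R(a,b)\qquad(0<b-a\le T).\tag{7}$$
For $a=b-T$ we have $\mathcal R=4$ and $W=T$. This gives the uniform bound
$$\kappa\le4(N-1)/T^2\quad\text{a.e.}\tag{8}$$

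### The inequality

We may assume that the exponent is finite. The norm is then $C^1$ and strongly convex, and the exponent is at least $5$ by Proposition 2. Since $d_{BM}\le\sqrt2$ by John's theorem, it suffices to prove that $\mathsf{MCP}(0,5+\varepsilon)$, with $0<\varepsilon\le1$, implies $d_{BM}\le1+C\sqrt\varepsilon$. All constants in this argument are absolute.

Rescale the norm so that $T=\pi$. By (8), $\kappa\le3$. Since $\partial_t^2S=-\kappa S$, for $0\le t-s\le1$ we have
$$(t-s)\big(1-\tfrac12(t-s)^2\big)\le S(s,t)\le t-s.$$
Take $r=\sqrt\varepsilon$, $a=b-r$, and $m_j=\int_0^1s^j\kappa(b-rs)\,ds$. The dual circle contains no segment, so $m_2>0$. By (6),
$$W\ge(1-\tfrac\varepsilon2)r^3m_2,\qquad
\mathcal R\le r^4(m_0m_2-m_1^2)\le r^4m_2\big(m_0-3m_1+\tfrac94m_2\big).$$
Let $\mu(s)=(2-3s)^2$, a probability density on $[0,1]$, and define $Mf(b)=\int_0^1f(b-rs)\mu(s)\,ds$. Then (7) gives $(1-\frac\varepsilon2)\kappa\le(1+\frac\varepsilon4)M\kappa$. Hence
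$$\kappa\le M\kappa+3\varepsilon\quad\text{a.e.}\tag{9}$$

The function $\nu(s)=4\int_s^1\mu$ is also a probability density on $[0,1]$. The Lipschitz function $F(b)=\int_0^1\kappa(b-rs)\nu(s)\,ds$ satisfies $rF'=4(\kappa-M\kappa)$, so $F'\le12\sqrt\varepsilon$. It is $\pi$-periodic and has the same mean $\bar\kappa$ as $\kappa$. Therefore $F\le\bar\kappa+12\pi\sqrt\varepsilon$.

Let $\Lambda=\operatorname{ess\,sup}\kappa$ and $g=\Lambda-\kappa\ge0$. Iterating (9) gives $g\ge M^3g-9\varepsilon$. The density $\mu*\mu*\mu$ is continuous and positive on $[1,2]$, so it dominates $c\,\nu(\cdot-1)$ for some $c>0$. Thus
$$g(b)\ge c\,(\Lambda-F(b-r))-9\varepsilon .$$
Since $\operatorname{ess\,inf}g=0$, we get $\Lambda\le\bar\kappa+C\sqrt\varepsilon$. As $\kappa-\bar\kappa$ has mean zero,
$$\int_0^\pi|\kappa-\bar\kappa|\le C\sqrt\varepsilon.\tag{10}$$

After a linear change of determinant one, assume $Q(0)=(1,0)$ and $Q'(0)=(0,1)$. Then $|Q|\le C$ on $[0,\pi]$. Put $\alpha=\sqrt{\bar\kappa}\in(0,\sqrt3]$. Variation of constants and (10) give
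$$Q(t)=(\cos\alpha t,\ \alpha^{-1}\sin\alpha t)+O(\sqrt\varepsilon)\qquad(0\le t\le\pi).$$
By central symmetry, $Q_1^2+\alpha^2Q_2^2=1+O(\sqrt\varepsilon)$ on the whole dual unit circle. Hence $d_{BM}\le1+C\sqrt\varepsilon$.

### Optimality

For small $\delta>0$, take the dual norm $|p|(1+\delta\cos4\theta)$ in polar coordinates, rescaled so that $T=\pi$. Averaging any comparison quadratic form over quarter turns shows that $d_{BM}=(1+\delta)/(1-\delta)$. By reflection symmetry it suffices to check the criterion of [2] for $r>0$.

By (6), $\mathcal R(a,a+r)=r^4G_\delta(a,r)$, where $G$ is smooth in $(\delta,a,r)$ and periodic in $a$. With $x=r/2$,
$$G_0=\frac{2-2\cos r-r\sin r}{r^4}=\frac14\,\frac{\sin x}{x}\int_0^1s^2\,\frac{\sin sx}{sx}\,ds .$$
On $0\le r\le3\pi/2$ both factors are positive and decreasing. Since $\cot x-1/x\le-x/3$, we have $\partial_r\log G_0\le-r/12$ there. Hence, on this range,
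$$r\,\partial_r\log\mathcal R(a,a+r)\le4+C\delta r-r^2/12\le4+3C^2\delta^2 .$$
On $3\pi/2\le r\le2\pi$ we have $W=\sin r-r\cos r+O(\delta)<0$. So there $\mathcal R$ decreases to $\mathcal R(a,a+2\pi)=0$. Thus $N\le5+3C^2\delta^2$, while $d_{BM}-1\ge2\delta$. ∎

## 5. Proof of Theorem A

**Lemma 4.** *Let a norm on $\mathbb R^k$ be strongly convex. If $\rho_\omega$ is a first integral for every $\omega$ of rank two, then the norm is Euclidean.*

*Proof.* By homogeneity we may work on the $C^1$ hypersurface $\Sigma=\{\|p\|_*=1\}$, with its surface measure.

If $k=2$, then $\rho_\omega=\kappa^2$ in the notation of Section 4. So $\kappa$ is constant and $\Sigma$ is an ellipse. From now on let $k\ge3$ and $\sigma=\det A$.

Let $e$ be a unit vector, and let $p\in\Sigma$ satisfy $\langle e,u(p)\rangle\ne0$. The line $p+\mathbb Re$ enters the open dual ball, and meets $\Sigma$ transversally at exactly one other point $T_ep$. This point is a $C^1$ function of $(p,e)$, and $T_e$ is an involution.

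For $0\neq f\perp e$ and $\omega=e\wedge f$ we have
$$w=\langle e,u\rangle f-\langle f,u\rangle e .$$
The plane $p+\operatorname{span}(e,f)$ meets the open dual ball. So $w$ does not vanish on the closed curve that this plane cuts from $\Sigma$. That curve is therefore a single orbit, and it contains $T_ep$. Hence, for a.e. such $p$,
$$\rho_{e\wedge f}(p)=\rho_{e\wedge f}(T_ep).\tag{11}$$
This holds simultaneously for a countable dense set of $f$, and so for all $f\perp e$.

Both sides of (11) are quadratic forms in $f$. We compute their determinants. Put $\alpha=\langle e,u\rangle$. An orthonormal basis of $e^\perp$ is sent by $f\mapsto w$ to a basis $w_1,\dots,w_{k-1}$ of $u^\perp$, with $|\det(e,w_1,\dots,w_{k-1})|=|\alpha|^{k-1}$. Since $e-\alpha p\in u^\perp$, we have
$$|\det(p,w_1,\dots,w_{k-1})|=|\alpha|^{k-2}.$$
Euler's identity $Ap=u$ gives $\langle Ap,p\rangle=1$ and $\langle Ap,w_i\rangle=0$. Thus $\det(\langle Aw_i,w_j\rangle)=\sigma\alpha^{2k-4}$, and the left side of (11) has determinant $\sigma^k\alpha^{2k-4}$.

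Put $m=\sigma^{k/(2k-4)}$ and $q=T_ep$. Then (11) gives $m(p)|\langle e,u(p)\rangle|=m(q)|\langle e,u(q)\rangle|$. Since $e$ is parallel to $q-p$, this reads
$$m(p)\big(1-\langle q,u(p)\rangle\big)=m(q)\big(1-\langle p,u(q)\rangle\big).\tag{12}$$
The $C^1$ map $(p,e)\mapsto(p,T_ep)$ sends null sets to null sets. It covers all pairs whose chord enters the open ball. For the remaining pairs the chord lies in $\Sigma$, and both sides of (12) vanish. So (12) holds for a.e. $(p,q)\in\Sigma^2$.

Now $m$ is even and $u$ is odd. Replace $q$ by $-q$ in (12) and add the two identities. This gives $m(p)=m(q)$ a.e. The constant is positive by the area formula, because $u:\mathbb R^k\to\mathbb R^k$ is Lipschitz and onto. So (12) becomes
$$\langle q,u(p)\rangle=\langle p,u(q)\rangle .$$
By continuity and homogeneity this holds for all $p,q\in\mathbb R^k$. The right side is linear in $p$. Hence $u$ is linear and $H$ is quadratic. ∎

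*Proof of Theorem A(a).* For a Euclidean norm every exponent equals $2n+3$ by [10]. It remains to show that a norm with $N(\|\cdot\|,\omega)\le2n+3$ for every symplectic $\omega$ is Euclidean.

Symplectic forms are dense among skew forms. By Lemma 1(a), $G_\omega$ satisfies $\mathsf{MCP}(0,2n+3)$ for every $\omega\ne0$. By Lemma 1(b), so does the group $\mathbb H^1$ attached to any plane $E\subset\mathbb R^{2n}$. Hence $H|_E$ is $C^{1,1}$, and (8) applies.

The central planar sections of the dual ball lie between discs of two fixed radii. So $T^{-1}$, the matrix $(Q,Q')$ and its inverse are bounded independently of $E$. Thus (8) gives $D^2(H|_E)\le CI$, with $C$ independent of $E$.

Every affine line lies in some plane $E$. Hence $\frac C2|p|^2-H$ is convex on $\mathbb R^{2n}$, and the norm is strongly convex. By Proposition 2, $\rho_\omega$ is a first integral for every $\omega\ne0$. Lemma 4 finishes the proof. ∎

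*Proof of Theorem A(b).* The first assertion is Proposition 2.

Since the flow preserves measure, $\rho_\omega$ is a first integral if and only if
$$\int\rho_\omega\,\langle J\nabla H,\nabla\psi\rangle\,dp=0\quad\text{for all }\psi\in C_c^\infty(\mathbb R^{2n}).\tag{13}$$
Indeed, (13) extends to compactly supported Lipschitz functions. Applied to $\psi\circ\varphi_t$, it says that $\int\rho_\omega\,(\psi\circ\varphi_t)$ does not depend on $t$.

For each $\psi$, the left side of (13) is a homogeneous cubic polynomial in $J$. If the norm is not Euclidean, Lemma 4 shows that one of these polynomials is nonzero. Its zero set contains every $\omega$ with exponent $2n+3$. ∎

## 6. Proof of Theorem B

### A comparison lemma

We adapt the classical index-form proof of the Laplacian comparison theorem. It requires no knowledge of the cut locus.

Let $\omega$ be symplectic, and let $H$ be smooth with $A>0$ away from $0$. Near the control of a nonconstant geodesic, the energy $\int L$ is smooth on $L^\infty$. By (3), the endpoint map is a submersion there. So the Lagrange multiplier rule gives (2) for some $(p,\lambda)$ with $p\ne0$. Any subarc determines this covector, because $p(s)=\nabla L(v(s))$ solves $\dot p=\lambda J\nabla H(p)$.

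Write $A(s)$ and $w(s)$ for the values at $p(s)=\varphi_{\lambda s}p$. Call a Lipschitz map $y:[0,1]\to\mathbb R^{k}$ *admissible* if $y(0)=0$ and $\int_0^1\langle w,y\rangle=0$. Put
$$\mathcal I(y)=\int_0^1\big(\langle A^{-1}\dot y,\dot y\rangle-\lambda\,\omega(y,\dot y)\big)\,ds .$$
The second-order condition for a constrained minimum says that $\mathcal I(y)\ge0$ for admissible $y$ with $y(1)=0$.

**Lemma 5.** *Suppose that along every nonconstant geodesic there are admissible $y_1,\dots,y_k$ such that the vectors $y_i(1)$ are orthonormal for $A(1)^{-1}$ and $\sum_i\mathcal I(y_i)\le N$. Then $\mathsf{MCP}(0,N)$ holds.*

*Proof.* A variation $(\xi,\theta)$ of $(p,\lambda)$ gives a Jacobi field $Y$, defined by
$$\dot Y=A\pi,\qquad\dot\pi=\lambda J\dot Y+\theta w,\qquad Y(0)=0,\qquad\pi(0)=\xi .$$
Put $\zeta(t)=-\int_0^t\langle w,Y\rangle$. By (3), the Jacobian $j(t)$ of the map $\operatorname{Exp}_t(p,\lambda)=\operatorname{Exp}(tp,t\lambda)$ is the determinant of $(\xi,\theta)\mapsto(Y(t),\zeta(t))$.

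Suppose $j(1)\ne0$. Choose Jacobi fields $Y_1,\dots,Y_k$ with $(Y_i(1),\zeta_i(1))=(y_i(1),0)$, and one more with final value $(0,1)$. The last one contributes nothing to $j'(1)/j(1)$, since $\dot\zeta=-\langle w,Y\rangle$. Therefore
$$\frac{j'(1)}{j(1)}=\sum_i\langle\pi_i(1),Y_i(1)\rangle=\sum_i\mathcal I(Y_i).$$
The second equality comes from integrating
$$\frac d{ds}\langle\pi,Y\rangle=\langle A^{-1}\dot Y,\dot Y\rangle-\lambda\omega(Y,\dot Y)+\theta\langle w,Y\rangle .$$
Integration by parts also shows that $Y_i$ is $\mathcal I$-orthogonal to every admissible field vanishing at $1$. Hence
$$\mathcal I(y_i)=\mathcal I(Y_i)+\mathcal I(y_i-Y_i)\ge\mathcal I(Y_i),$$
and so $j'(1)/j(1)\le N$.

Applying this to initial subarcs gives $tj'(t)/j(t)\le N$ wherever $j(t)\ne0$. Integrating backwards from $t=1$ gives $|j(t)|\ge t^N|j(1)|$ on $(0,1]$. This is also trivially true if $j(1)=0$.

Choose a Borel set $\mathcal M$ of covectors of geodesics that $\operatorname{Exp}$ maps bijectively onto $G_\omega\setminus\{0\}$. This is possible because the set of all such covectors is $\sigma$-compact and $\operatorname{Exp}$ is continuous.

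For $0<t<1$ the map $\operatorname{Exp}_t$ is also injective on $\mathcal M$. Indeed, if two geodesics from $0$ meet at time $t$, then switching from one to the other at that time gives a geodesic. It shares a subarc with each, so all three covectors agree.

The area formula now gives $\mathcal L(\operatorname{Exp}_tE)\ge t^N\mathcal L(\operatorname{Exp}E)$ for Borel $E\subset\mathcal M$. This is (1) for the selected geodesics. ∎

### Part (a): the upper bound

Let $h$ be the support function of $\mathcal A$, so that $H=h(\frac12|p_1|^2,\dots,\frac12|p_n|^2)$. Approximate $\mathcal A$ in the Hausdorff distance and use Lemma 1(a). We may thus assume that $\mathcal A\subset(0,\infty)^n$ and that $h$ is smooth away from $0$.

Put $a_j=\partial_jh>0$. Then $\dot p_j=i\lambda a_jp_j$, so $r_j=|p_j|$ and $a_j$ are constant along a geodesic. Write $p_j(s)=r_jv_j(s)$, where $v_j(s)=e^{i\lambda a_js}v_j(0)$ is a unit vector in the $j$-th factor of $\mathbb C^n$.

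In the orthonormal frame $(v_1,\dots,v_n;iv_1,\dots,iv_n)$ the Hessian is the constant block matrix
$$A=\operatorname{diag}(B,\Delta),\qquad\Delta=\operatorname{diag}(a_j),\qquad B=\Delta+(r_jr_l\,\partial_{jl}h)_{j,l}.$$
Convexity of $h$ gives $B\ge\Delta$. Also $w=\sum_j a_jr_j\,iv_j$.

*Radial fields.* For $c\in\mathbb R^n$, the field $y=s\sum c_jv_j$ is admissible. We have
$$\langle A^{-1}\dot y,\dot y\rangle=\langle B^{-1}c,c\rangle+\lambda^2s^2\langle\Delta c,c\rangle,\qquad\omega(y,\dot y)=\lambda s^2\langle\Delta c,c\rangle .$$
So $\mathcal I(y)=\langle B^{-1}c,c\rangle$. A $B^{-1}$-orthonormal basis of vectors $c$ contributes $n$ in total.

*Angular fields.* Let $y=f(s)\sum c_j\,iv_j$, with $f(0)=0$ and $f(1)=1$. Since $B^{-1}\le\Delta^{-1}$,
$$\mathcal I(y)=\langle\Delta^{-1}c,c\rangle\int\dot f^2+\lambda^2\big\langle(\Delta B^{-1}\Delta-\Delta)c,c\big\rangle\int f^2\le\langle\Delta^{-1}c,c\rangle\int\dot f^2 .$$
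This field is admissible if $\sum a_jr_jc_j=0$, or if $\int f=0$.

Choose a $\Delta^{-1}$-orthonormal basis with $n-1$ vectors in the hyperplane $\sum a_jr_jc_j=0$. For these take $f=s$, so that each contributes at most $1$. For the last vector take $f=3s^2-2s$, which has $\int f=0$ and $\int\dot f^2=4$.

The total is at most $n+(n-1)+4=2n+3$, and Lemma 5 applies.

### Part (a): the lower bound

Now let $\mathcal A$ be arbitrary. By Pontryagin's maximum principle, a nonconstant geodesic satisfies (2) for some $(p,\lambda)$. The abnormal case $p+\lambda Jx\equiv0$ is impossible because $J$ is invertible.

Thus the control has components $a_j(s)p_j(s)$, with $a(s)\in\mathcal A$ and $p(s)=p+\lambda Jx(s)$ Lipschitz. Since $\omega(p_j(s'),p_j(s))=O(|s-s'|)$, we get
$$z(t)=\frac12\iint_{0<s'<s<t}\sum_ja_j(s')a_j(s)\,\omega(p_j(s'),p_j(s))\,ds'\,ds=O(t^3).$$

Let $\eta$ be as in (1). For some $C$, the geodesics with $|x(t)|\le Ct$ and $|z(t)|\le Ct^3$ for all $t$ have positive $\eta$-measure. By (1), that measure is at most $C't^{2n+3-N}$ for every $t\in(0,1]$. Hence $N\ge2n+3$.

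Finally, if $1\le r\le2$, the dual exponent $r'$ is at least $2$. Then $\|p\|_*^2$ is the $\ell^{r'/2}$ norm of $(|p_1|^2,\dots,|p_n|^2)$, which has the required form. ∎

### Part (b)

Necessity is Proposition 2. For sufficiency, choose linear coordinates in which the given quadratic form is $\frac12|p|^2$. Then $J$ is a fixed invertible skew matrix. Let $\delta$ be the $C^4$ distance from $H$ to $\frac12|p|^2$. By homogeneity it suffices to consider geodesics of unit speed. Write $\mathbf e_1,\dots,\mathbf e_k$ for the standard basis, where $k=2n$.

Put $\beta=\langle Aw,w\rangle^{1/2}$ and $b(s)=\log(\beta(1)/\beta(s))$. For $\delta=0$, the function $\beta=|Jp|$ is constant along the flow. Hence, for small $\delta$,
$$|b|\le C,\qquad|\dot b|\le C\delta|\lambda|,\qquad|\ddot b|\le C\delta\lambda^2,\qquad b(1)=0.\tag{14}$$

Choose smooth matrices $E(s)$ with $EE^{\mathsf T}=A$ and $E^{\mathsf T}w=\beta\mathbf e_1$. Write $E^{-1}\dot E=S+K$, with $S$ symmetric and $K$ skew, and put $\Omega=\lambda E^{\mathsf T}JE$. Multiplying $E$ on the right by rotations fixing $\mathbf e_1$, found by solving a linear ODE, we arrange that
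$$K_{ij}=\tfrac12\Omega_{ij}\qquad(i,j\ge2).$$

Since $\dot A=2ESE^{\mathsf T}$, we have $S=O(\delta|\lambda|)$. Differentiating $E^{\mathsf T}w=\beta\mathbf e_1$ and using $\dot w=\lambda JAw$ gives $\dot\beta\mathbf e_1=\beta(S-K+\Omega)\mathbf e_1$. Therefore
$$S_{11}=-\dot b,\qquad K_{j1}=\Omega_{j1}+S_{j1}\quad(j\ge2).$$
Since $\rho_\omega=\beta^2\det A$ is constant along the geodesic, $\operatorname{tr}S=\dot b$. Hence $\sum_{j\ge2}S_{jj}=2\dot b$.

Take $y_j=f_jE\mathbf e_j$, with $f_1=(3s^2-2s)e^{b}$ and $f_j=s$ for $j\ge2$. These fields are admissible, and their final values are $A(1)^{-1}$-orthonormal. Completing the square gives
$$\mathcal I(y_j)=\int_0^1\Big[(\dot f_j+S_{jj}f_j)^2+f_j^2\sum_{i\ne j}\Big(\big(S+K-\tfrac12\Omega\big)_{ij}^2-\tfrac14\Omega_{ij}^2\Big)\Big]ds .$$
In the inner sum, a term with $i=1$ or $j=1$ is $O(\delta\lambda^2)$. Every other term is $-\frac14\Omega_{ij}^2+O(\delta\lambda^2)$.

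Because $n\ge2$, the form $\omega$ does not vanish identically on any hyperplane. By compactness, $\sum_{i,j\ge2}\Omega_{ij}^2\ge12c\lambda^2$ for some fixed $c>0$. Summing over $j$ and using (14),
$$\begin{aligned}
\sum_j\mathcal I(y_j)&\le\int_0^1(6s-2)^2e^{2b}\,ds+(2n-1)+4\int_0^1s\dot b\,ds+(C\delta-c)\lambda^2\\
&\le2n+3+\int_0^1\big(2(6s-2)^2-4\big)\,b\,ds+(C'\delta-c)\lambda^2 .
\end{aligned}$$
The weight $2(6s-2)^2-4$ is orthogonal to $1-s$. By (14), $b(s)=-\dot b(1)(1-s)+O(\delta\lambda^2)$, so the last integral is $O(\delta\lambda^2)$.

For small $\delta$ the total is therefore at most $2n+3$, for every $\lambda$. Lemma 5 gives $\mathsf{MCP}(0,2n+3)$, and Proposition 2 gives the matching lower bound. ∎
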